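\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{fullpage,lmodern,amsmath,amssymb,amsthm,cases}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\dv}{div}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\hC}{\widehat{C}}
\newcommand{\eps}{\varepsilon}

\title{Stochastic invariance of closed sets for jump-diffusions\\ without smoothness of the covariance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
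\maketitle

\begin{abstract}
We characterize the stochastic invariance of an arbitrary closed subset of $\R^d$ for a jump-diffusion whose generator maps test functions to continuous functions. No regularity of the covariance matrix is assumed. The conditions have the form found by Abi Jaber (2017) for $\Cc^{1,1}$ covariances, with the covariance composed with the nearest point projection; the derivative they require exists automatically almost everywhere. We then determine when the drift condition can be expressed through the coefficients and a single normal vector. This is possible for Lipschitz covariances and, in dimension at least three, impossible under every weaker modulus of continuity. A semimartingale version holds without moment or growth conditions.

\medskip
\noindent\textit{Keywords:} stochastic differential equation, jumps, stochastic invariance, normal cone, positive maximum principle.

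\noindent\textit{MSC Classification:} 60H10, 60J76, 93E03.
\end{abstract}

\section{Introduction}

This paper deals with weak solutions of
\begin{equation}\label{sde}
dX_t=b(X_t)dt+\sigma(X_t)dW_t+\int\rho(X_{t-},z)\big(\mu(dt,dz)-F(dz)dt\big),\qquad X_0=x.
\end{equation}
Here $W$ is a $d$-dimensional Brownian motion, $\mu$ is a Poisson random measure on $\R_+\times\R^d$ with intensity $dt\otimes F(dz)$, and $b,\sigma,\rho$ are Borel. Put $C:=\sigma\sigma^\top$, and let $K(x,\cdot)$ be the image of $F$ under $\rho(x,\cdot)$, restricted to $\R^d\setminus\{0\}$. The generator of \eqref{sde} is
\begin{equation}\label{gen}
\Lc\phi:=\langle b,\nabla\phi\rangle+\tfrac12\Tr(C\nabla^2\phi)+\int\big(\phi(\cdot+z)-\phi-\langle\nabla\phi,z\rangle\big)K(\cdot,dz).
\end{equation}
Given a nonempty closed set $\Dc\subset\R^d$, we ask when \eqref{sde} has a $\Dc$-valued solution from every point of $\Dc$. Our standing assumptions are that, for some $L>0$,
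\begin{gather}
|b(x)|^2+\|C(x)\|+\int|z|^2K(x,dz)\le L(1+|x|^2),\qquad x\in\R^d,\tag{$H_1$}\label{H1}\\
\Lc\phi\text{ is continuous on }\Dc\text{ for every }\phi\in\Cc_c^\infty(\R^d).\tag{$H_\Lc$}\label{HL}
\end{gather}

The literature offers three kinds of answers. One uses second order normals or the positive maximum principle \cite{BJ,EK,Vee}. Another uses the squared distance to $\Dc$, either in the viscosity sense for Lipschitz coefficients \cite{BPQR,PZ}, or pointwise for convex or regular sets \cite{DF01,DF07,CD}. The third uses first order normals and a corrected drift. For smooth $\sigma$ the correction is the Stratonovich term \cite{DF04,FTT}. Abi Jaber, Bouchard and Illand \cite{ABI} expressed it through $C$, and Abi Jaber and Tappe \cite{AT} recently extended their result to diffusions in Hilbert spaces with $C$ of class $\Cc^2$.

Our starting point is the theorem of Abi Jaber \cite[Theorem 2.2]{AJ} for jump-diffusions. Besides \eqref{H1}, it assumes that
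\begin{gather}
b,\ \sigma\text{ and }\int z^\top H(z)z\,K(\cdot,dz)\text{ are continuous for all bounded continuous }H,\tag{$H_\Cc$}\label{HC}\\
\int_{|z|>1}|z|^q\ln|z|\,K(x,dz)\le L(1+|x|^q)\quad\text{for some }q>0\text{ and all }x,\tag{$H_0$}\label{H0}\\
C|_\Dc\text{ has a symmetric extension of class }\Cc^{1,1}_{loc}.\tag{$H_2$}\label{H2}
\end{gather}
Its drift condition, at a point $x\in\Dc$ with outward normal $u$, is
\begin{equation}\label{old}
\Big\langle u,\,b(x)-\int z\,K(x,dz)-\frac12\sum_{j=1}^dDC^j(x)(CC^+)^j(x)\Big\rangle\le0,
\end{equation}
where $C^+$ is the Moore--Penrose pseudoinverse and the superscript $j$ selects a column.

In Theorem \ref{main} we remove \eqref{H0} and \eqref{H2}, and replace \eqref{HC} by \eqref{HL}. The matrix $C$ in \eqref{old} becomes $C\circ\Pi$, where $\Pi$ is the projection on $\Dc$, and the condition is tested almost everywhere. By Taylor's formula, \eqref{HC} implies \eqref{HL}. The latter does not even force $C$ to be continuous: take $d=1$, $b=0$, $C=\mathbf 1_{\{0\}}$, $K(0,\cdot)=0$ and $K(x,\cdot)=x^{-2}\delta_x$ for $x\neq0$.

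Unlike \eqref{old}, the new condition depends on $\Dc$ through more than the pair $(x,u)$. Our second main result, Theorem \ref{nogo}, shows that this cannot be avoided. If $d\ge3$, then under any modulus of continuity for $C$ weaker than the Lipschitz one, no condition on the pairs $(x,u)$, whatever its form, characterizes invariance. For Lipschitz $C$ such a condition exists, by Theorem \ref{lip}, so the threshold is exact.

We write $\mathbb S^d_+$ for the positive semi-definite matrices, $d_\Dc$ for the distance to $\Dc$, and $c$ for constants that may change from line to line. We fix a smooth radially nonincreasing $\chi:\R^d\to[0,1]$ with $\chi(z)=1$ for $|z|\le1$ and $\chi(z)=0$ for $|z|\ge2$, and put $\chi_\eta:=\chi(\cdot/\eta)$.

Section \ref{S2} proves the general characterization and Section \ref{S3} identifies the threshold. Section \ref{S4} treats semimartingales and dispenses with \eqref{H1}. The Appendix contains two standard tools in the form we need.

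\section{Stochastic invariance for SDEs}\label{S2}

We use the notion of invariance of \cite{AJ}, also called viability.

\begin{definition}
The set $\Dc$ is \emph{stochastically invariant} for \eqref{sde} if each $x\in\Dc$ is the starting point of a weak solution whose paths almost surely remain in $\Dc$.
\end{definition}

Normals are always proximal normals:
\[
\Nc_\Dc(x):=\{u\in\R^d:\text{ for some }M>0,\ \langle u,z\rangle\le M|z|^2\text{ for all }z\in\Dc-x\}.
\]
Let $\Pi(y)$ be a Borel choice of a point of $\Dc$ nearest to $y$, so that $y-\Pi(y)\in\Nc_\Dc(\Pi(y))$, and set
\[
\hC:=C\circ\Pi .
\]
For a fixed vector $u$, we denote by $\langle u,\dv\hC(y)\rangle$ the trace of the approximate Jacobian at $y$ of the vector field $\hC(\cdot)u$. As usual, ``approximate'' means that the first order expansion holds along a set of Lebesgue density one at $y$. Finally, whenever the integral converges, we put
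\[
\gamma(x,u):=\langle u,b(x)\rangle-\int\langle u,z\rangle K(x,dz).
\]

\begin{theorem}\label{main}
Assume \eqref{H1} and \eqref{HL}. Then $\Dc$ is stochastically invariant for \eqref{sde} if and only if
\begin{equation}\label{supp}
x+\rho(x,z)\in\Dc\quad\text{for $F$-almost all $z$ and every }x\in\Dc,
\end{equation}
and, for Lebesgue-almost every $y\in\R^d$, the pair $x=\Pi(y)$, $u=y-x$ satisfies
\begin{subnumcases}{}
\int|\langle u,\rho(x,z)\rangle|F(dz)<\infty,\label{jump}\\
C(x)u=0,\label{cov}\\
\gamma(x,u)-\tfrac12\langle u,\dv\hC(y)\rangle\le0.\label{drift}
\end{subnumcases}
The derivative in \eqref{drift} exists almost everywhere as soon as \eqref{cov} holds almost everywhere. It is an ordinary derivative if $C$ is continuous on $\Dc$.
\end{theorem}

Conditions \eqref{supp}, \eqref{jump} and \eqref{cov} are those of \cite{AJ}: jumps land in $\Dc$, their normal component has finite variation, and the Brownian noise is tangential. Condition \eqref{drift} is \eqref{old} written for $\hC$. Indeed, by Lemma \ref{auto} below, the Jacobian of $\hC u$ takes its values in the range of $C(x)$, so inserting the projection $CC^+$ does not change its trace. For example, if $\Dc=\R_+$, $C(x)=x^+$ and there are no jumps, then $\hC$ vanishes outside $\Dc$ and \eqref{drift} reduces to $b(0)\ge0$.

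The proof uses neither a spectral decomposition of $C$ nor double stochastic integrals. The point is that $\Pi$ is differentiable almost everywhere, and that \eqref{cov} passes this differentiability on to $\hC u$. Condition \eqref{drift} then becomes an inequality for $d_\Dc^2$ with coefficients evaluated at the projection, of the kind used by Da Prato and Frankowska \cite{DF01,DF07} for diffusions in convex or regular sets. To treat arbitrary sets we borrow Jensen's lemma from the theory of viscosity solutions \cite{CIL}.

We recall Alexandrov's theorem, see \cite[Theorem 13.51]{RW} and \cite[Chapter 6]{EG}. If $\Psi$ is convex on $\R^d$, then at almost every $y$ it has a second order Taylor expansion with a Hessian $A\in\mathbb S^d_+$, and every subgradient at $y+v$ equals $\nabla\Psi(y)+Av+o(|v|)$. Moreover, the distributional Laplacian of $\Psi$ is a nonnegative measure whose absolutely continuous part is $\Tr A$.

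The function $\frac12|y|^2-\frac12d_\Dc^2(y)=\max_{z\in\Dc}(\langle y,z\rangle-\frac12|z|^2)$ is convex, and $\Pi(y)$ is a subgradient at $y$. Hence, for almost every $y$, there is $A=A(y)\in\mathbb S^d_+$ such that, with $x=\Pi(y)$ and $u=y-x$,
\begin{equation}\label{alex}
\begin{aligned}
\Pi(y+v)&=x+Av+o(|v|),\\
\tfrac12d_\Dc^2(y+v)&=\tfrac12|u|^2+\langle u,v\rangle+\tfrac12\langle v,(I-A)v\rangle+o(|v|^2).
\end{aligned}
\end{equation}

\begin{lemma}\label{auto}
Suppose that \eqref{cov} holds for almost every $y$. Then, for almost every $y$, the field $\hC(\cdot)u$ has approximate Jacobian $-C(x)(I-A)$ at $y$. In particular,
\begin{equation}\label{divid}
\langle u,\dv\hC(y)\rangle=-\Tr\big(C(x)(I-A)\big).
\end{equation}
If $C$ is continuous on $\Dc$, this is an ordinary Jacobian.
\end{lemma}

\begin{proof}
Take $y$ at which \eqref{cov} and \eqref{alex} hold and the Borel function $\hC$ is approximately continuous. Almost every point has these properties. For almost every $v$, the matrix $\hC(y+v)$ annihilates $y+v-\Pi(y+v)=u+(I-A)v+o(|v|)$. Therefore
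\begin{equation}\label{key}
\hC(y+v)u=-\hC(y+v)\big((I-A)v+o(|v|)\big),
\end{equation}
which gives the first claim.

Let now $C$ be continuous on $\Dc$. For any $y'$, the midpoint of $y'$ and $\Pi(y')$ has $\Pi(y')$ as its only nearest point, so $\Pi$ is continuous at this midpoint. Approximating the midpoint by points where \eqref{cov} holds, we obtain \eqref{cov} at $y'$. Thus \eqref{key} holds for every $v$, and $\hC$ is continuous at $y$.
\end{proof}

The operator $\Lc$ satisfies the \emph{positive maximum principle} on $\Dc$ if $\Lc\phi(x)\le0$ whenever $\phi\in\Cc^\infty_c(\R^d)$, $x\in\Dc$ and $\phi(x)=\max_\Dc\phi\ge0$. By Lemma \ref{pmp} in the Appendix, this is equivalent to invariance. A pair $(u,H)$, with $H$ symmetric, is a \emph{second order normal} at $x\in\Dc$ if $\langle u,z\rangle+\frac12\langle z,Hz\rangle\le o(|z|^2)$ for $z\in\Dc-x$. Such an $H$ exists exactly when $u\in\Nc_\Dc(x)$. The next lemma is a version of known necessary conditions, compare \cite[Proposition 2.13]{Vee}.

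\begin{lemma}\label{jets}
If $\Lc$ satisfies the positive maximum principle on $\Dc$, then \eqref{supp} holds. Moreover, every second order normal $(u,H)$ at a point $x\in\Dc$ satisfies \eqref{jump}, \eqref{cov} and
\begin{equation}\label{second}
\gamma(x,u)+\tfrac12\Tr(C(x)H)\le0.
\end{equation}
\end{lemma}

\begin{proof}
If $\phi\ge0$ is a test function supported in $\Dc^c$, then $\int\phi(x+z)K(x,dz)=\Lc\phi(x)\le0$ for all $x\in\Dc$. This proves \eqref{supp}.

Let $\eps>0$ and $Q(z):=\langle u,z\rangle+\frac12\langle z,(H-\eps I)z\rangle$. For small $\eta$, the function $(Q\chi_\eta)(\cdot-x)$ is nonpositive on $\Dc$ and vanishes at $x$. Hence
\[
\langle u,b(x)\rangle+\tfrac12\Tr\big(C(x)(H-\eps I)\big)-\int(1-\chi_\eta(z))\langle u,z\rangle K(x,dz)\le c\int_{|z|\le2\eta}|z|^2K(x,dz).
\]
Choose $M$ with $\langle u,z\rangle\le M|z|^2$ on $\Dc-x$. By \eqref{supp}, the positive part of $\langle u,z\rangle$ is $K(x,\cdot)$-integrable. We let $\eta\downarrow0$, using monotone convergence for the positive and negative parts, and then $\eps\downarrow0$. This gives \eqref{jump} and \eqref{second}.

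Finally, $Q_0(z):=\langle u,z\rangle-M|z|^2$ is nonpositive on $\Dc-x$, and so is $Q_0+\frac\lambda2Q_0^2$ near $0$, for any $\lambda>0$. Thus $(u,\lambda uu^\top-2MI)$ is a second order normal. Letting $\lambda\to\infty$ in \eqref{second} yields $u^\top C(x)u=0$, which is \eqref{cov}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\textbf{Part a. Necessity.} By Lemma \ref{pmp}, we may apply Lemma \ref{jets}, which gives \eqref{supp}. Let $y$ satisfy \eqref{alex}. For $z\in\Dc-x$ we have $d_\Dc(y+z)\le|u|$, so $(u,I-A)$ is a second order normal at $x$. This gives \eqref{jump} and \eqref{cov} almost everywhere. Then \eqref{second} and \eqref{divid} give \eqref{drift}.

\medskip
\textbf{Part b. Sufficiency.} Let $\phi\in\Cc_c^\infty(\R^d)$ attain its maximum over $\Dc$ at $x_0$. By Lemma \ref{pmp}, it is enough to show that $\Lc\phi(x_0)\le0$.

\emph{Step 1.} Fix $\lambda,\delta>0$. For $|p|\le\delta$, define
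\[
\psi_p(y):=\phi(y)-\lambda|y-x_0|^2+\langle p,y-x_0\rangle,\qquad\Theta_p:=\psi_p-\frac{d_\Dc^2}{2\delta}.
\]
The function $\Theta_0$ is semiconvex and tends to $-\infty$ quadratically. By Lemma \ref{jensen}, we can choose $p$ and a global maximizer $y$ of $\Theta_p$ at which \eqref{jump}--\eqref{drift}, \eqref{alex} and \eqref{divid} all hold. With $x=\Pi(y)$, $u=y-x$ and $\psi:=\psi_p(\cdot+u)$, maximality gives
\[
\nabla\psi(x)=u/\delta,\qquad\nabla^2\psi(x)\le(I-A)/\delta.
\]
If $x'\in\Dc$, then $d_\Dc(x'+u)\le|u|$, and so
\[
\psi(x')\le\Theta_p(x'+u)+\frac{|u|^2}{2\delta}\le\Theta_p(y)+\frac{|u|^2}{2\delta}=\psi(x).
\]
By \eqref{supp}, it follows that $\psi(x+z)\le\psi(x)$ for $K(x,\cdot)$-almost all $z$. Splitting the jump integral by means of \eqref{jump}, and using \eqref{divid} and \eqref{drift}, we get
\begin{equation}\label{Lpsi}
\Lc\psi(x)\le\frac1\delta\Big(\gamma(x,u)+\tfrac12\Tr\big(C(x)(I-A)\big)\Big)\le0.
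\end{equation}

\emph{Step 2.} We let $\delta\downarrow0$ with $\lambda$ fixed. Since $\Theta_p(y)\ge\phi(x_0)$ and $\phi(y)\le\phi(x_0)+\|\nabla\phi\|_\infty|u|$,
\[
\lambda|y-x_0|^2-\delta|y-x_0|\le\|\nabla\phi\|_\infty|u|-\frac{|u|^2}{2\delta}\le\frac\delta2\|\nabla\phi\|_\infty^2.
\]
Hence $y\to x_0$, $u\to0$ and $x\to x_0$. Consequently $\nabla(\phi-\psi)(x)\to0$ and $\|\nabla^2(\phi-\psi)\|_\infty\le2\lambda+o(1)$. By \eqref{Lpsi},
\[
\Lc\phi(x)\le\Lc(\phi-\psi)(x)\le c\lambda+o(1),
\]
where $c$ depends only on a bound near $x_0$ for the left side of \eqref{H1}. Now \eqref{HL} gives $\Lc\phi(x_0)\le c\lambda$, and $\lambda>0$ was arbitrary.
\end{proof}

\section{Pointwise conditions and the Lipschitz threshold}\label{S3}

Condition \eqref{old} can be worked out from the coefficients before $\Dc$ is chosen. The following definition isolates this property.

\begin{definition}
A \emph{pointwise criterion} for $(b,\sigma,\rho)$ is a set $\mathcal A\subset\R^d\times\R^d$ with the following property: a closed set $\Dc$ satisfying \eqref{supp} is stochastically invariant if and only if $(x,u)\in\mathcal A$ for all $x\in\Dc$ and $u\in\Nc_\Dc(x)$.
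\end{definition}

Let $U$ be uniformly distributed in the unit ball of $\R^d$. For $u\in\Ker C(x)$, put $\Sigma:=C(x)^{1/2}$ and
\[
\kappa(x,u):=\liminf_{\eps\downarrow0}\frac{d+2}{\eps}\,\E\big\langle\Sigma^+C(x+\eps\Sigma U)u,\,U\big\rangle .
\]
Suppose that $C(\cdot)u$ is differentiable at $x$ along the range of $C(x)$, with differential $J$. Since $\E[UU^\top]=I/(d+2)$, we then have
\begin{equation}\label{kap}
\kappa(x,u)=\Tr\big(J\,(CC^+)(x)\big).
\end{equation}
For differentiable $C$, this is $\langle u,\sum_jDC^j(x)(CC^+)^j(x)\rangle$, the correction term in \eqref{old}.

\begin{theorem}\label{lip}
Assume \eqref{H1} and \eqref{HC}, and that $C|_\Dc$ has a symmetric locally Lipschitz extension, still denoted by $C$. Then $\Dc$ is stochastically invariant if and only if \eqref{supp} holds and, for all $x\in\Dc$ and $u\in\Nc_\Dc(x)$, we have \eqref{jump}, \eqref{cov} and
\begin{equation}\label{lipdrift}
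\gamma(x,u)\le\tfrac12\kappa(x,u).
\end{equation}
In particular, a pointwise criterion exists if $\sigma\sigma^\top$ is locally Lipschitz on $\R^d$.
\end{theorem}

By a \emph{modulus} we mean a continuous, concave, nondecreasing function $\omega$ on $\R_+$ with $\omega(0)=0$. As $r\downarrow0$, the ratio $\omega(r)/r$ either stays bounded or tends to infinity. Theorem \ref{lip} covers the first case, and the next result covers the second.

\begin{theorem}\label{nogo}
Let $d\ge3$, and let $\omega$ be a modulus with $\omega(r)/r\to\infty$ as $r\downarrow0$. There are coefficients satisfying \eqref{HC}, \eqref{H0} and \eqref{H1}, with $\sigma$ bounded and
\[
\|\sigma(x)-\sigma(x')\|+\|C(x)-C(x')\|\le c\,\omega(|x-x'|),\qquad x,x'\in\R^d,
\]
and a line $\Dc_0$, such that:
\begin{enumerate}
\item[(i)] $\Dc_0$ satisfies \eqref{supp}, and \eqref{jump}--\eqref{cov} for all its normals, but is not stochastically invariant;
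\item[(ii)] for all $x\in\Dc_0$ and $u\in\Nc_{\Dc_0}(x)$, there is a stochastically invariant closed set $\Dc\ni x$ with $u\in\Nc_\Dc(x)$.
\end{enumerate}
Consequently these coefficients admit no pointwise criterion.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{lip}]
\textbf{Part a. Necessity.} Lemmas \ref{pmp} and \ref{jets} give everything except \eqref{lipdrift}. We may take $x=0$. Let $\langle u,z\rangle\le M|z|^2$ on $\Dc$, and put $P:=\Sigma\Sigma^+$. Below, $\xi\in\R^d$ is small, and the constants $c$ do not depend on $\xi$ or $\delta$.

\emph{Step 1.} We show that $d_\Dc(\Sigma\xi)\le c|\xi|^2$, by the classical argument for invariance under a Lipschitz vector field. Solve $\dot z=C(z)\Sigma^+\xi$ with $z(0)=0$ on $[0,1]$. By \eqref{cov}, for almost every $t$,
\[
\frac{d}{dt}d_\Dc^2(z)\le2\big\langle z-\Pi(z),\,\big(C(z)-C(\Pi(z))\big)\Sigma^+\xi\big\rangle\le c\,d_\Dc^2(z).
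\]
Hence $z(1)\in\Dc$. Since $C(0)\Sigma^+=\Sigma$, we also have $|z(1)-\Sigma\xi|\le c|\xi|^2$.

\emph{Step 2.} Fix $0<\delta\le\min(1,1/(8M))$, and define
\[
\Psi(\xi):=\max_{z\in\Dc}\Big(\langle u,z\rangle-\frac{|z-\Sigma\xi|^2}{2\delta}\Big).
\]
Let $z_\xi$ be a maximizer, and take $|\xi|\le\delta$. Step 1 and $\Sigma u=0$ give the first inequality in
\[
-c|\xi|^2\le\Psi(\xi)\le M|z_\xi|^2-\frac{|z_\xi-\Sigma\xi|^2}{2\delta}\le2M|\Sigma\xi|^2-\frac{|z_\xi-\Sigma\xi|^2}{4\delta}.
\]
Thus $|z_\xi-\Sigma\xi|\le c\sqrt\delta\,|\xi|$. The vector $u_\xi:=u-(z_\xi-\Sigma\xi)/\delta$ satisfies
\begin{equation}\label{prox}
\langle u_\xi,z\rangle\le\frac{|z|^2}{2\delta}\quad\text{on }\Dc-z_\xi,\qquad|u_\xi-u|\le\frac{c|\xi|}{\sqrt\delta}.
\end{equation}
In particular $C(z_\xi)u_\xi=0$. At points of differentiability of $\Psi$,
\[
\nabla\Psi(\xi)=\frac1\delta\Sigma(z_\xi-\Sigma\xi)=-\Sigma u_\xi=\Sigma^+\big(C(z_\xi)-C(0)\big)u_\xi .
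\]
As $C$ is Lipschitz near $0$ and $C(0)u=0$, we deduce that
\begin{equation}\label{grad}
|\nabla\Psi(\xi)-\Sigma^+C(\Sigma\xi)u|\le c\sqrt\delta\,|\xi|.
\end{equation}

\emph{Step 3.} The function $\Psi(\xi)+|\Sigma\xi|^2/(2\delta)$ is convex. Let $\xi$ be a point where it has a second order expansion, with Hessian $G\in\mathbb S^d_+$. We bound $\Psi(\xi+\Sigma^+(z-z_\xi))$ from below by using $z\in\Dc$ as a competitor:
\[
\langle u,z\rangle-\frac{|z_\xi-\Sigma\xi+(I-P)(z-z_\xi)|^2}{2\delta}-\Psi\big(\xi+\Sigma^+(z-z_\xi)\big)\le0,
\]
with equality at $z=z_\xi$. Expanding the left side, we find that $\big(u_\xi,\,-(I-2P)/\delta-\Sigma^+G\Sigma^+\big)$ is a second order normal at $z_\xi$. By \eqref{second},
\begin{equation}\label{lap0}
2\gamma(z_\xi,u_\xi)\le\frac1\delta\Tr\big((I-2P)C(z_\xi)\big)+\Tr\big(\Sigma^+C(z_\xi)\Sigma^+G\big).
\end{equation}
As $\xi\to0$, the first term on the right tends to $-\Tr C(0)/\delta$, and the second is at most $(1+o(1))\Tr G$.

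Next, \eqref{supp} and \eqref{prox} show that $\gamma(z_\xi,u_\xi)$ is the value at $(x',u')=(z_\xi,u_\xi)$ of
\[
\langle u',b(x')\rangle-\int\frac{|z|^2}{2\delta}K(x',dz)+\sup_{\eta>0}\int\frac{\big(|z|^2/(2\delta)-\langle u',z\rangle\big)^+}{|z|^2+\eta}\,|z|^2K(x',dz).
\]
This expression is lower semicontinuous in $(x',u')$ by \eqref{HC}, and it equals $\gamma(0,u)$ at $(0,u)$. Therefore \eqref{lap0} yields
\begin{equation}\label{lap}
\Tr\nabla^2\Psi(\xi)=\Tr G-\Tr C(0)/\delta\ge2\gamma(0,u)-o(1)
\end{equation}
as $\xi\to0$ outside a null set.

\emph{Step 4.} The singular part of the distributional Laplacian of $\Psi$ is nonnegative. Integrating by parts against $\frac12(1-|\xi|^2)^+$ and using \eqref{lap}, we get, as $\eps\downarrow0$,
\[
\frac{d+2}\eps\,\E\langle\nabla\Psi(\eps U),U\rangle\ge\frac{d+2}2\,\E\big[(1-|U|^2)\Tr\nabla^2\Psi(\eps U)\big]\ge2\gamma(0,u)-o(1),
\]
because $\E[1-|U|^2]=2/(d+2)$. With \eqref{grad}, this gives $\kappa(0,u)\ge2\gamma(0,u)-c\sqrt\delta$. It remains to let $\delta\downarrow0$.

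\medskip
\textbf{Part b. Sufficiency.} We verify \eqref{drift}. By Lemma \ref{auto}, \eqref{alex} and the Lipschitz property, for almost every $y$,
\[
C(x+Av)u=-C(x)(I-A)v+o(|v|).
\]
Taking $v\in\Ker A$ shows that $\Ker A\subset\Ker C(x)$, so the range of $A$ contains that of $C(x)$. Along the range of $A$, the field $C(\cdot)u$ is differentiable at $x$, with differential $-C(x)(A^+-I)$. On that range $A^+-I\ge I-A$. Hence \eqref{kap} and \eqref{divid} give
\[
\kappa(x,u)=-\Tr\big(C(x)(A^+-I)\big)\le-\Tr\big(C(x)(I-A)\big)=\langle u,\dv\hC(y)\rangle .
\]
So \eqref{lipdrift} implies \eqref{drift}, and Theorem \ref{main} applies.
\end{proof}

\begin{remark}
Under \eqref{H2}, Theorem \ref{lip} is the characterization of \cite{AJ} for proximal normals, without \eqref{H0}. The statement in \cite{AJ} uses the larger cone defined by $\langle u,z\rangle\le o(|z|)$, although necessity is proved there for proximal normals. With jumps, this restriction is needed.

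To see it, take $d=2$, $f(s)=|s|^{3/2}$, $\Dc=\{x_2\le f(x_1)\}$, $b=0$, $\sigma=0$, and
\[
\rho(x,z)=\big(z_1,\,f(x_1+z_1)-f(x_1)\big),\qquad F(dz)=|z_1|^{-5/2}\mathbf 1_{\{|z_1|\le1\}}dz_1\,\delta_0(dz_2).
\]
All the assumptions of \cite{AJ} hold, as does \eqref{supp}. The nonzero proximal normals are the positive multiples of $u=(-f'(s),1)$ at $(s,f(s))$, $s\ne0$. For these, $0\le\langle u,\rho\rangle=O(z_1^2)$ by convexity, so $\Dc$ is invariant by Theorem \ref{lip}. However, $(0,1)$ belongs to the larger cone at the origin and violates \eqref{jump}.
\end{remark}

A simple diffusion shows the idea behind Theorem \ref{nogo}. In $\R^3$, the process $(a+W^1_t,(W^1_t)^3,(W^1_t)^2)$ solves an equation with volatility vector $(1,3|x_2|^{2/3},2x_2^{1/3})$ and drift $(0,3x_2^{1/3},1)$. Each curve $\{(a+s,s^3,s^2):s\in\R\}$ is therefore invariant, and it has the same normals at $(a,0,0)$ as the first axis. The axis itself is not invariant. Here $C$ is only $\frac13$-H\"older. To reach every modulus, we replace each curve by a sequence of periodic curves, between which the process jumps.

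\begin{proof}[Proof of Theorem \ref{nogo}]
It suffices to treat $d=3$, since we can add coordinates that do not move. Write $x=(s,z)\in\R\times\R^2$, fix a unit vector $e\in\R^2$, and let $\Dc_0:=\R\times\{0\}$.

\emph{Step 1. Scales.} The function $\ell(r):=\omega(r)/r$ is nonincreasing, and $\ell(r/2)\le2\ell(r)$. Put $h_n:=2^{-n}$, and choose $n_0\ge0$ with $\ell(h_{n_0})\ge1$ and $\omega(h_{n_0})\le1/16$. For $n\ge n_0$, let $M_n$ be the largest power of $2$ with $M_n^2\le\ell(h_n)$, and put $r_n:=h_n/M_n$. Then $M_n\uparrow\infty$ and $M_{n+1}\le2M_n$. Hence
\begin{equation}\label{scales}
\frac{r_n}{r_{n+1}}\in\{2,4\},\qquad h_n^2\le\omega(h_n)\frac{r_n}{M_n}\le\frac{r_n}{16M_n}.
\end{equation}
An \emph{index of level $n$} is a pair $j=(n,k)$ with $k$ an integer and $0\le k<1/r_n$. Put $a_j:=\pi kr_n$ and $I_j:=[a_j,a_j+\pi r_n)$. These intervals form nested partitions of $[0,\pi)$. For $n>n_0$, let $j^*$ be the index of level $n-1$ with $I_j\subset I_{j^*}$.

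\emph{Step 2. Tubes.} For $j=(n,k)$, let $m\in\{0,\dots,M_n-1\}$ be the residue of $k$ modulo $M_n$, and call $(n,m)$ the \emph{type} of $j$. Define
\[
f_j(s):=h_n^2\sin^2\Big(\frac{s-a_j}{h_n}\Big),\qquad w_j:=r_n\Big(1+\frac m{2M_n}+\frac{kr_n}{4M_n}\Big)\in[r_n,\tfrac32r_n),
\]
\[
T_j:=\{(s,\,w_j\theta+f_j(s)e):s\in\R,\ |\theta|=1\}.
\]
The function $f_j$ depends only on the type, since $a_j/h_n=\pi k/M_n$. The radii $w_j$ are all distinct, so different tubes of the same type lie at positive distance from each other.

If $j'$ has another type and level at least $n$, then $|w_j-w_{j'}|\ge r_n/(4M_n)$. On $T_j$ we have $\big||z|-w_j\big|\le h_n^2$. By \eqref{scales}, it follows that
\begin{equation}\label{sep}
\operatorname{dist}(T_j,\,T_{j'}\cup\Dc_0)\ge\frac{h_n}{8M_n^2},\qquad\text{and}\qquad\omega\Big(\frac{h_n}{8M_n^2}\Big)\ge\frac{h_n\ell(h_n)}{8M_n^2}\ge\frac{h_n}8 .
\end{equation}
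The set $E:=\Dc_0\cup\bigcup_jT_j$ is closed, and each $T_j$ is open in $E$. We first define the coefficients on $E$.

\emph{Step 3. Volatility.} Let $g:=f_j'(s)$ on $T_j$ and $g:=0$ on $\Dc_0$. We have $|f_j'|\le h_n$ and $|f_j''|\le2$. For two points on tubes of the same type, therefore,
\[
|g(x)-g(x')|\le2\min(|x-x'|,1)\le c\,\omega(|x-x'|).
\]
For all other pairs of points of $E$, \eqref{sep} gives $|g(x)-g(x')|\le16\,\omega(|x-x'|)$. Extend $g$ to $\R^3$ by McShane's formula $\inf_{x'\in E}\big(g(x')+c\,\omega(|x-x'|)\big)$, truncated to $[-1,1]$. This preserves the modulus, as $\omega$ is subadditive. Let $\sigma$ have first column $(1,ge)$ and all other columns zero. Then $\sigma$ and $C$ have the required regularity.

\emph{Step 4. Jumps and drift.} On $\Dc_0$, put $K:=0$ and $b:=(0,e)$. On a tube $T_j$ of level $n_0$, put $K:=0$ and $b:=(0,\frac12f_j''(s)e)$. Now let $x=(s,w_j\theta+f_j(s)e)$ lie on a tube of level $n>n_0$. Define
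\[
S:=\sin^2\Big(\frac{s-a_{j^*}}{h_{n-1}}\Big),\qquad q_j(s):=\frac1{h_n^2}\,\frac{2S(1-S)}{S^2+1/M_n}\le\frac{\sqrt{M_n}}{h_n^2},
\]
\[
x^\pm:=\big(s,\,\pm w_{j^*}\theta+f_{j^*}(s)e\big)\in T_{j^*},\qquad p^\pm:=\frac12\Big(1\pm\frac{w_j}{w_{j^*}}\Big)\in(0,1),
\]
and
\[
K(x,\cdot):=q_j(s)\big(p^+\delta_{x^+-x}+p^-\delta_{x^--x}\big),\qquad b(x):=(0,\beta_j(s)e),\qquad\beta_j:=\tfrac12f_j''+q_j(f_{j^*}-f_j).
\]
The weights $p^\pm$ cancel the mean of the jump along $\theta$. Thus, on every tube,
\begin{equation}\label{comp}
b(x)-\int v\,K(x,dv)=\big(0,\tfrac12f_j''(s)e\big).
\end{equation}

These coefficients are continuous on each tube, and we must examine them near $\Dc_0$. Since $0\le a_j-a_{j^*}\le4\pi r_n$, the doubling formula gives $\sin^2((s-a_j)/h_n)=4S(1-S)+O(1/M_n)$, uniformly in $s$ and $k$. Hence
\[
f_{j^*}-f_j=h_n^2\big(4S^2+O(1/M_n)\big),\qquad\tfrac12f_j''=1-8S(1-S)+O(1/M_n).
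\]
Using $2S/(S^2+1/M_n)\le\sqrt{M_n}$, we obtain
\[
q_j(f_{j^*}-f_j)=8S(1-S)\frac{S^2}{S^2+1/M_n}+O(M_n^{-1/2})=8S(1-S)+O(M_n^{-1/2}).
\]
Also $|x^\pm-x|=O(r_n)$. Therefore
\[
\beta_j=1+O(M_n^{-1/2}),\qquad\int|v|^2K(x,dv)=O\big(\sqrt{M_n}\,r_n^2/h_n^2\big)=O(M_n^{-3/2}).
\]
So $b$ and the integrals in \eqref{HC} are bounded and continuous on $E$.

Whitney's construction \cite[Chapter VI, \S2.2]{Ste} provides a locally finite partition of unity $(\vartheta_i)$ on $E^c$ and points $x_i\in E$ such that $\sum_i\vartheta_i\,\phi(x_i)$ continuously extends any continuous function $\phi$ on $E$. We extend $b$ and $K$ by this formula. The jumps remain bounded, and \eqref{HC}, \eqref{H0} and \eqref{H1} hold on $\R^3$. Finally, $K$ can be represented by a pair $(\rho,F)$, by \cite[Lemma 3.4]{CJ}.

\emph{Step 5. Invariant sets.} Fix $a\in\R$ and a unit vector $\theta\in\R^2$. Let $j_n$ be the index of level $n$ whose interval contains $a$ modulo $\pi$, so that $j_n^*=j_{n-1}$. Consider the closed set
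\[
\Dc_{a,\theta}:=\Dc_0\cup\bigcup_{n\ge n_0}\big\{(s,\,\pm w_{j_n}\theta+f_{j_n}(s)e):s\in\R\big\}.
\]
From a point on one of the curves, let the first coordinate move as a Brownian motion, and keep the process on its curve until it jumps according to $K$. A jump from level $n$ lands on a curve of $\Dc_{a,\theta}$ of level $n-1$, so there are finitely many jumps. By It\^o's formula and \eqref{comp}, this process solves the martingale problem for $\Lc$. Such starting points are dense in $\Dc_{a,\theta}$, so $\Dc_{a,\theta}$ is invariant by Lemma \ref{pmp}.

\emph{Step 6. Conclusion.} On $\Dc_0$ there are no jumps, the noise is parallel to $\Dc_0$, and the drift is $(0,e)$. This gives (i).

For (ii), let $x=(a,0)$ and $u=(0,v)$, and choose $\theta\perp v$. Let $x'$ be a point of $\Dc_{a,\theta}$ on a curve of level $n$, with first coordinate $s$. Then $|x'-x|^2\ge(s-a)^2+r_n^2/4$. As $f_{j_n}$ is $\pi$-periodic and $\sin^2t\le t^2$,
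\[
0\le f_{j_n}(s)\le2(s-a)^2+2\pi^2r_n^2\le8\pi^2|x'-x|^2 .
\]
Hence $\langle u,x'-x\rangle=f_{j_n}(s)\langle v,e\rangle\le8\pi^2|v|\,|x'-x|^2$. For $x'\in\Dc_0$ the left side is zero. Thus $u\in\Nc_{\Dc_{a,\theta}}(x)$.

By (ii), a pointwise criterion would contain every normal pair of $\Dc_0$. It would then make $\Dc_0$ invariant, contradicting (i).
\end{proof}

\begin{remark}
The construction uses jumps and three dimensions. We do not determine the threshold for the subclass of diffusions without jumps, or for $d\le2$. Theorem \ref{main} applies in these cases as well.
\end{remark}

\section{Formulation in the semimartingale framework}\label{S4}

If explosion is allowed, \eqref{H1} can be dropped too. Let $(\widetilde b,C,K)$ be Borel differential characteristics relative to the truncation function $z\chi(z)$, with generator
\[
\widetilde\Lc\phi:=\langle\widetilde b,\nabla\phi\rangle+\tfrac12\Tr(C\nabla^2\phi)+\int\big(\phi(\cdot+z)-\phi-\chi(z)\langle\nabla\phi,z\rangle\big)K(\cdot,dz).
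\]
We assume only that
\begin{gather}
N:=|\widetilde b|+\|C\|+\int(1\wedge|z|^2)K(\cdot,dz)\text{ is locally bounded},\tag{$\widetilde H_1$}\label{tH1}\\
\widetilde\Lc\phi\text{ is continuous on }\Dc\text{ for every }\phi\in\Cc_b^\infty(\R^d).\tag{$\widetilde H_\Lc$}\label{tHL}
\end{gather}

\begin{definition}
A \emph{local solution} in $\Dc$ is a $\Dc$-valued c\`adl\`ag process $X$ on a random interval $[0,\zeta)$, with unbounded paths on $\{\zeta<\infty\}$, such that
\[
\phi(X_{t\wedge\tau_R})-\int_0^{t\wedge\tau_R}\widetilde\Lc\phi(X_s)ds,\qquad\tau_R:=\inf\{t:|X_t|\ge R\},
\]
is a martingale for all $R>0$ and $\phi\in\Cc_c^\infty(\R^d)$. The set $\Dc$ is \emph{invariant up to explosion} if such a process exists from each of its points.
\end{definition}

Up to each $\tau_R$, a local solution is a semimartingale with the given characteristics, see \cite[Theorem II.2.42]{JS}.

\begin{theorem}\label{semi}
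Assume \eqref{tH1} and \eqref{tHL}. Then $\Dc$ is invariant up to explosion if and only if $K(x,\cdot)$ is carried by $\Dc-x$ for every $x\in\Dc$ and, for almost every $y\in\R^d$, the pair $x=\Pi(y)$, $u=y-x$ satisfies
\begin{subnumcases}{}
\int\chi(z)|\langle u,z\rangle|K(x,dz)<\infty,\label{sa}\\
C(x)u=0,\label{sb}\\
\langle u,\widetilde b(x)\rangle-\int\chi(z)\langle u,z\rangle K(x,dz)-\tfrac12\langle u,\dv\hC(y)\rangle\le0.\label{sc}
\end{subnumcases}
\end{theorem}

\begin{proof}
By Lemma \ref{pmp}, we must show that the conditions are equivalent to the positive maximum principle for $\widetilde\Lc$.

\textbf{Part a. Removing the large jumps.} Write $\widetilde\Lc=\Lc_1+\mathcal J$, where $\Lc_1$ is the operator \eqref{gen} for $(\widetilde b,C,\chi K)$, and
\[
\mathcal J\phi(x):=\int\big(\phi(x+z)-\phi(x)\big)(1-\chi(z))K(x,dz).
\]
For $\phi\in\Cc^\infty_c(\R^d)$, we have $\mathcal J\phi(x)=\widetilde\Lc\psi_x(x)$ with $\psi_x:=(\phi-\phi(x))(1-\chi(\cdot-x))$. The map $x\mapsto\psi_x$ is continuous in the $\Cc^2_b$ norm. So $\mathcal J\phi$, and hence $\Lc_1\phi$, is continuous on $\Dc$. For $\Lc_1$, the left side of \eqref{H1} is locally bounded, and \eqref{jump}--\eqref{drift} become \eqref{sa}--\eqref{sc}.

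\textbf{Part b. Sufficiency.} Part b of the proof of Theorem \ref{main} uses only these local bounds and continuity. It gives the positive maximum principle for $\Lc_1$. By the support condition, $\mathcal J\phi\le0$ at any maximum point of $\phi$ over $\Dc$.

\textbf{Part c. Necessity.} The support condition follows as in Lemma \ref{jets}. For $\eta\le1/2$, the test functions $\phi=(Q\chi_\eta)(\cdot-x)$ in that lemma satisfy $\mathcal J\phi(x)=0$. Its conclusions therefore hold for $\Lc_1$, and Part a of the proof of Theorem \ref{main} gives \eqref{sa}--\eqref{sc}.
\end{proof}

\appendix
\section{Technical lemmas}

The first lemma is a routine extension of the existence theorem of Ethier and Kurtz \cite{EK}; see \cite{Kuh} for related results. The time change in its proof is what makes \eqref{H0} unnecessary. It applies to \eqref{sde}, because under \eqref{H1} we have $\Lc=\widetilde\Lc$ with $\widetilde b=b-\int(1-\chi(z))z\,K(\cdot,dz)$.

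\begin{lemma}\label{pmp}
Assume \eqref{tH1}, and that $\widetilde\Lc\phi$ is continuous on $\Dc$ for $\phi\in\Cc_c^\infty(\R^d)$. The following are equivalent:
\begin{enumerate}
\item[(i)] $\Dc$ is invariant up to explosion;
\item[(ii)] local solutions in $\Dc$ exist from a dense set of points of $\Dc$;
\item[(iii)] $\widetilde\Lc$ satisfies the positive maximum principle on $\Dc$.
\end{enumerate}
Under \eqref{H1}, they are also equivalent to the stochastic invariance of $\Dc$ for \eqref{sde}.
\end{lemma}

\begin{proof}
Clearly (i) implies (ii). Assume (ii), and suppose that $\phi(x)=\max_\Dc\phi$ and $\widetilde\Lc\phi(x)>0$. Choose $\eta,c_0>0$ such that $\widetilde\Lc\phi\ge c_0$ at all points of $\Dc$ within distance $2\eta$ of $x$. Let $X$ be a local solution from $x'$, with $|x'-x|<\eta$, and let $\tau$ be the first time that $|X-x|\ge2\eta$. The test function $\chi_\eta(\cdot-x)$ gives $\mathbb P(\tau\le t)\le ct$, with $c$ independent of $x'$. For $t=1/(2c)$,
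\[
\phi(x)\ge\E\phi(X_{t\wedge\tau})\ge\phi(x')+c_0t/2.
\]
This is impossible as $x'\to x$, so (iii) holds.

Assume (iii). Then $\widetilde\Lc\phi|_\Dc$ depends only on $\phi|_\Dc$. Choose a continuous $g>0$ such that $gN$ vanishes at infinity. The operator $g\widetilde\Lc$ is densely defined on $\Cc_0(\Dc)$, takes values in $\Cc_0(\Dc)$, and satisfies the positive maximum principle. By \cite[Theorem 4.5.4]{EK}, its martingale problem has a c\`adl\`ag solution $Y$ in the one-point compactification of $\Dc$, from any $x\in\Dc$. The pairs $(\chi_R,g\widetilde\Lc\chi_R)$ converge boundedly and pointwise to $(\mathbf 1_\Dc,0)$ as $R\to\infty$. By \cite[Theorem 4.3.8]{EK}, the paths of $Y$ are therefore c\`adl\`ag in $\Dc$.

Put $\Lambda_t:=\int_0^tg(Y_s)ds$, $\zeta:=\Lambda_\infty$ and $X:=Y\circ\Lambda^{-1}$. Since $g$ is bounded away from zero on bounded sets, $X$ is unbounded on $\{\zeta<\infty\}$, and the stopping times $\Lambda^{-1}(t\wedge\tau_R)$ are bounded. Optional sampling shows that $X$ is a local solution. This proves (i).

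Finally, assume \eqref{H1}. The function $V:=1+|\cdot|^2$ satisfies $\Lc V\le cV$. For $k>R$, we have $\Lc(V\chi_k)\le\Lc V$ on the ball of radius $R$. We use the test functions $V\chi_k$, let $k\to\infty$, and apply Gr\"onwall's lemma. This gives $\E V(X_{t\wedge\tau_R})\le V(x)e^{ct}$ for any local solution from $x$, so $\zeta=\infty$. Thus $X$ solves the martingale problem for $\Lc$, and by \cite[Theorem 2.3]{Kur} it has the law of a weak solution of \eqref{sde}. The converse follows from It\^o's formula.
\end{proof}

The second lemma is a global form of Jensen's lemma \cite[Lemma A.3]{CIL}.

\begin{lemma}\label{jensen}
Let $\Theta+\frac M2|\cdot|^2$ be convex on $\R^d$ for some $M>0$, and let $\Theta(y)/|y|\to-\infty$ as $|y|\to\infty$. For $\delta>0$, let $\Gamma$ be the set of points that maximize $\Theta+\langle p,\cdot\rangle$ for some $|p|\le\delta$. Then $\Gamma$ is not Lebesgue-null.
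\end{lemma}

\begin{proof}
Let $y,y'\in\Gamma$ correspond to $p,p'$. Semiconvexity and maximality give, for all $v$,
\[
\Theta(y)-\langle p,v\rangle-\tfrac M2|v|^2\le\Theta(y+v)\le\Theta(y)-\langle p,y'-y\rangle-\langle p',y+v-y'\rangle .
\]
Taking $v=(p'-p)/M$ yields $|p'-p|\le2M|y'-y|$. So $y\mapsto p$ is a well-defined Lipschitz map on $\Gamma$. Every $p$ has a maximizer, so the image of this map is the whole ball $\{|p|\le\delta\}$. A Lipschitz image of a null subset of $\R^d$ is null, which proves the claim.
\end{proof}

\end{document}
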